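\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\err}{err}

\title{On local limit theorems in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the point probabilities of subgraph counts in the uniformly random $d$-regular graph on $n$ vertices. When $d/n$ is bounded away from $0$ and $1$, we determine exactly which connected graphs $H$ of minimum degree at least two obey a local limit theorem. In contrast with the binomial model, some do not: the theorem fails precisely when $H$ properly contains a triangle but contains no $4$-cycle, no $5$-cycle and no two triangles with a common vertex. For the number of triangles we prove the local limit theorem whenever $\min\{d,n-d\}\to\infty$, which is the widest possible range. The proofs carry the almost Gallai colourings of Grebennikov, Mattos and Szab\'o over from edges to switchings.
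\end{abstract}

\maketitle

\section{Introduction}

A sequence of integer-valued random variables $X=X_n$, with mean $\mu$ and variance $\sigma^2>0$, obeys a \emph{local limit theorem} if
\[
\sup_{m\in\mathbb Z}\left|\sigma\,\PP(X=m)-\frac1{\sqrt{2\pi}}\,e^{-(m-\mu)^2/(2\sigma^2)}\right|\longrightarrow0 .
\]
For the number $X_H$ of copies of a fixed graph $H$ in the binomial random graph $G(n,p)$, the study of such theorems goes back to Gilmer and Kopparty~\cite{GK}, who treated triangles for constant $p$. Berkowitz~\cite{Ber} extended their result to cliques, and Sah and Sawhney~\cite{SS1} to all connected graphs. For $p=o(1)$, triangles were studied by R\"ollin and Ross~\cite{RR} and by Ara\'ujo and Mattos~\cite{AM}, and all cliques very recently by Cohen Antonir, Hoshen and Zhukovskii~\cite{CHZ}.

We consider the same problem for the uniformly random $d$-regular graph $G_{n,d}$ on the vertex set $[n]$, where $d=d(n)$ and $dn$ is even. For fixed $d\ge3$ the numbers of short cycles are asymptotically Poisson~\cite{Bol,Wor}. Z.~Gao and Wormald~\cite{GW} obtained central limit theorems for moderately growing $d$, and P.~Gao~\cite{Gao} reached $d=O(\sqrt n)$ for triangles. McKay~\cite{McK} asked in his 2010 ICM survey for the distribution of subgraph counts in the dense case, and Sah and Sawhney~\cite{SS2} answered this at the level of the central limit theorem when $\min\{d,n-d\}\ge n/\log n$. If $d$ is at most a small power of $n$, point probabilities of cycle counts can be extracted from the Poisson approximations in~\cite{Joh,MWW}. Beyond the very sparse range, as far as we know, the local problem has remained open even for triangles.

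Call a graph a \emph{core} if it is connected and has minimum degree at least two. We say that a core $H\ne K_3$ is \emph{exceptional} if it contains a triangle but no core on four or five vertices. The last condition is the same as having no $C_4$, no $C_5$ and no two triangles with a common vertex. For example, two disjoint triangles joined by an edge form an exceptional core. Our first theorem solves the dense problem for all cores.

\begin{theorem}\label{th:dense}
Fix a core $H$ and $\lambda>0$, and suppose that $\lambda n\le d\le(1-\lambda)n$. The number of copies of $H$ in $G_{n,d}$ obeys a local limit theorem if and only if $H$ is not exceptional.
\end{theorem}

The main task is to bound the characteristic function of $X_H$. We start from an idea of Grebennikov, Mattos and Szab\'o~\cite{GMS}. They observed that if the edges of $K_n$ are coloured so that the rainbow cliques are edge-disjoint (an \emph{almost Gallai} colouring), then the decoupling inequality of Berkowitz~\cite{Ber} reduces a clique count in $G(n,p)$ to a sum of independent terms. In a regular graph no edge can be changed on its own, so we colour switchings instead. Each colour receives its own auxiliary vertices, which prevents the additional edges of the switchings from creating unwanted rainbow copies of $H$. This handles the highest frequencies. As in~\cite{Ber,SS1}, lower frequencies need other colourings, and we model these on smaller cores. For an exceptional graph the resulting frequency ranges fail to overlap at one point, and there the characteristic function is indeed large.

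For triangles we can remove the assumption on the density.

\begin{theorem}\label{th:triangles}
If $\min\{d,n-d\}\to\infty$, then the number of triangles in $G_{n,d}$ obeys a local limit theorem.
\end{theorem}

The Poisson limit for fixed $d$ shows that this range cannot be enlarged. When $d\to\infty$ and $d=o(n)$, the variance is $(1+o(1))d^3/6$, so the most likely value has probability $(\sqrt{3/\pi}+o(1))d^{-3/2}$. In this range we choose the switchings according to the graph, and colour them so that the triangles using both colours fall into independent groups. The central limit theorems quoted above leave out $\sqrt n\ll d\ll n/\log n$, so we also include a proof of asymptotic normality for $d=o(n)$.

\begin{remark}
Leaves lead to arithmetic obstructions. If $H$ is a triangle with a pendant edge, then $X_H=3(d-2)X_{K_3}$ in every $d$-regular graph. We do not classify graphs with leaves.
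\end{remark}

Section~\ref{sec:exceptional} deals with the exceptional graphs. In Section~\ref{sec:llt} we derive the positive results from three lemmas, whose proofs occupy Sections~\ref{sec:sparse}, \ref{sec:dense} and~\ref{sec:clt}. Throughout, $G=G_{n,d}$ has adjacency matrix $A$, we put $p=d/(n-1)$, and $n$ is sufficiently large. The letters $c$ and $C$ denote positive constants, which may depend on the fixed parameters and may change from line to line.

\section{The exceptional graphs}\label{sec:exceptional}

For a loopless multigraph $F$, define
\[
\gamma_F=\sum_{\psi}\ \prod_{uw\in E(F)}\big(A_{\psi(u)\psi(w)}-p\big),
\]
where $\psi$ runs over the injections $V(F)\to[n]$. We use the main results of Sah and Sawhney~\cite{SS2} in the following form.

\begin{theorem}\label{th:SS}
Suppose that $p$ tends to a limit in $(0,1)$.
\begin{enumerate}
\item[$(i)$] Let $H$ be a core on $v$ vertices and let $g$ be the minimum of $5$ and the girth of $H$. Then $\Var X_H=\Theta(n^{2v-g})$, and $(X_H-\EE X_H)/\sqrt{\Var X_H}$ tends in distribution to a standard normal variable.
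\item[$(ii)$] For any fixed cores $J_1,\dots,J_m$, the vector $(n^{-v(J_i)/2}\gamma_{J_i})_{i\le m}$ tends in distribution to a Gaussian vector, which need not be centred.
\end{enumerate}
\end{theorem}

By passing to subsequences, we may assume in Theorem~\ref{th:dense} that $p$ converges. We also need two standard facts.

\begin{lemma}\label{lem:fourier}
Let $X=X_n$ be integer-valued, with mean $\mu$, variance $\sigma^2\to\infty$ and characteristic function $\varphi(t)=\EE e^{itX}$.
\begin{enumerate}
\item[$(i)$] If $(X-\mu)/\sigma$ is asymptotically standard normal and $|\varphi(t)|\le C\exp(-c(\sigma|t|)^{c})+o(1/\sigma)$ uniformly for $|t|\le\pi$, then $X$ obeys a local limit theorem.
\item[$(ii)$] If $X$ obeys a local limit theorem, $|t_n|\le\pi$ and $\sigma|t_n|\to\infty$, then $\varphi(t_n)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fourier inversion, the supremum in the definition of a local limit theorem is at most
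\[
\int_{-\pi\sigma}^{\pi\sigma}\big|e^{-iu\mu/\sigma}\varphi(u/\sigma)-e^{-u^2/2}\big|\,du+o(1).
\]
Under the assumptions of $(i)$, the range $|u|\le M$ contributes $o(1)$ for each fixed $M$. The rest contributes $o(1)$ plus a quantity that tends to zero as $M\to\infty$.

For $(ii)$, put $q_m=(2\pi\sigma^2)^{-1/2}e^{-(m-\mu)^2/(2\sigma^2)}$. Using the local limit theorem for $|m-\mu|\le M\sigma$ and Chebyshev's inequality elsewhere, we get $\sum_m|\PP(X=m)-q_m|\to0$. Summation by parts gives $|\sum_mq_me^{itm}|=O(1/(\sigma|t|))$ for $0<|t|\le\pi$.
\end{proof}

We shall see that for an exceptional $H$, one additional triangle changes $X_H$ by an amount comparable to all the other fluctuations together. A mechanism of this kind was found for arithmetic progressions by Berkowitz, Sah and Sawhney~\cite{BSS}.

\begin{proof}[\textbf{Proof of Theorem~\ref{th:dense} for exceptional graphs}]
Let $v=v(H)$. A \emph{monomial} is an expression $n^j\gamma_{J_1}\cdots\gamma_{J_m}$ with $j,m\ge0$, where the $J_i$ are cores. Its \emph{order} is $w=\sum_iv(J_i)$, and its \emph{weight} is $j+w$. The following identities hold in every $d$-regular graph.
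\begin{enumerate}
\item If $u$ is isolated in $F$, then $\gamma_F=(n-v(F)+1)\gamma_{F-u}$.
\item If $u$ is a leaf with neighbour $u'$, then $\gamma_F=-\sum_{z\ne u,u'}\gamma_{F_z}$, where $F_z$ is obtained by identifying $u$ with $z$. This is because $\sum_{y\ne x}(A_{xy}-p)=0$.
\item If $e,e'$ are parallel edges, then $\gamma_F=(1-2p)\gamma_{F-e}+p(1-p)\gamma_{F-e-e'}$.
\item If $F$ is the disjoint union of $F_1$ and $F_2$, then $\gamma_{F_1}\gamma_{F_2}-\gamma_F$ is a sum of terms $\gamma_{F'}$, where $F'$ is obtained by identifying some vertices of $F_1$ with distinct vertices of $F_2$.
\end{enumerate}
By induction on $v(F)+e(F)$, these express $\gamma_F$ as a combination of monomials of weight at most $v(F)$, with coefficients that are fixed polynomials in $p$. Suppose that $F$ is simple. If $F$ has a leaf, no monomial of weight $v(F)$ is needed. Otherwise there is just one, with coefficient $1$: it has a factor $n$ for each isolated vertex and a factor $\gamma_J$ for each other component $J$.

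We apply this to the identity $\aut(H)X_H=\sum_Fp^{e(H)-e(F)}\gamma_F$, in which $F$ runs over the spanning subgraphs of $H$. Monomials of order $0$ are deterministic. By regularity, $\gamma_{K_3}-6X_{K_3}$ is deterministic as well. Since $H$ contains a triangle, the monomials of order $3$ add up to $LX_{K_3}$ plus a deterministic term, where $L=\Theta(n^{v-3})$.

Every other monomial equals $n^{j+w/2}$ times a product of the variables in Theorem~\ref{th:SS}$(ii)$. If $w\in\{4,5\}$, the monomial involves a single core, which is not a subgraph of $H$. Its weight is therefore at most $v-1$, and $j+w/2\le v-3$. If $w=6$, it involves at most two cores and again $j+w/2\le v-3$. If $w\ge7$, then $j+w/2<v-3$. Hence
\[
X_H=b_n+L\,(X_{K_3}+Z_n),
\]
where $b_n$ is deterministic and $Z_n$ tends in distribution to a real polynomial $Z$ of degree at most two in a Gaussian vector.

After diagonalisation, $2\pi Z$ is a constant plus a sum of independent terms $\alpha\xi^2+\beta\xi$ with $\xi$ standard normal. Each of these satisfies
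\[
\EE e^{i(\alpha\xi^2+\beta\xi)}=(1-2i\alpha)^{-1/2}\exp\big(-\beta^2/(2-4i\alpha)\big)\ne0 .
\]
As $X_{K_3}$ is an integer, for $t=2\pi/L$ we obtain $|\EE e^{itX_H}|\to|\EE e^{2\pi iZ}|>0$. On the other hand, $t\to0$ and $t\sqrt{\Var X_H}=\Theta(n^{3/2})$. By Lemma~\ref{lem:fourier}$(ii)$, the local limit theorem fails.
\end{proof}

\section{The local limit theorems}\label{sec:llt}

The positive results rest on three lemmas. The first one concerns the dense case.

\begin{lemma}\label{lem:dense}
Let $H$ be a non-exceptional core on $v$ vertices, let $g$ be the minimum of $5$ and its girth, and let $\lambda n\le d\le(1-\lambda)n$. For $|t|\le\pi$,
\[
\big|\EE e^{itX_H}\big|\le C\exp\Big(-c\big(|t|n^{v-g/2}\big)^{2/5}\Big)+Cn^{-v}.
\]
\end{lemma}

The other two concern the number $X=X_{K_3}$ of triangles in the sparse case.

\begin{lemma}\label{lem:sparse}
If $d\to\infty$ and $d=o(n)$, then $|\EE e^{itX}|\le\exp(-ct^2d^3)+Cd^{-3}$ for $|t|\le\pi$.
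\end{lemma}

\begin{lemma}\label{lem:clt}
If $d\to\infty$ and $d=o(n)$, then $\EE X$ and $\Var X$ are both $(1+o(1))d^3/6$, and $(X-\EE X)/\sqrt{\Var X}$ is asymptotically standard normal.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorems~\ref{th:dense} and~\ref{th:triangles}, assuming the three lemmas}]
For non-exceptional $H$, Theorem~\ref{th:SS}$(i)$ and Lemma~\ref{lem:dense} verify the hypotheses of Lemma~\ref{lem:fourier}$(i)$. This completes the proof of Theorem~\ref{th:dense}.

In Theorem~\ref{th:triangles} we may pass to a subsequence along which $d/n$ converges. If the limit lies in $(0,1)$, Theorem~\ref{th:dense} applies. If it is $0$, we combine Lemmas~\ref{lem:sparse}, \ref{lem:clt} and~\ref{lem:fourier}$(i)$. If it is $1$, we pass to the complement, which is distributed as $G_{n,n-1-d}$. This is enough, because a $d$-regular graph and its complement have exactly $\binom n3-nd(n-1-d)/2$ triangles between them.
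\end{proof}

\section{Preliminary lemmas and proof of Lemma~\ref{lem:sparse}}\label{sec:sparse}

We use decoupling in the following symmetric form, which follows from $r$ applications of the Cauchy--Schwarz inequality; compare~\cite[Lemma~6]{Ber}.

\begin{lemma}\label{lem:decoupling}
Let $X$ be a real function of independent random vectors $s_1^0,\dots,s_r^0$, and let $s_1^1,\dots,s_r^1$ be independent copies of them. Then
\[
\big|\EE e^{itX}\big|^{2^r}\le\EE e^{itY},\qquad\text{where}\quad Y=\sum_{\omega\in\{0,1\}^r}(-1)^{\omega_1+\dots+\omega_r}X(s_1^{\omega_1},\dots,s_r^{\omega_r}).
\]
\end{lemma}

We think of the $r$ vectors as colour classes. A term of $X$ that misses some colour disappears from $Y$.

A \emph{sign} is a uniformly random element of $\{-1,1\}$. A polynomial $Y$ of degree at most $D$ in independent signs satisfies the hypercontractive inequality~\cite[Chapter~9]{OD}
\begin{equation}\label{eq:hyper}
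\|Y\|_q\le(q-1)^{D/2}\|Y\|_2\qquad(q\ge2).
\end{equation}
The \emph{influence} of a variable is the sum of the squared coefficients of the monomials containing it, in the multilinear expansion of $Y$.

\begin{lemma}\label{lem:block}
Let $Y$ be a real polynomial of degree at most $D$ in independent signs, and let $0<\delta\le9^{-D}$. If $\Var Y\ge\delta$ and all influences are at most $\delta$, then $|\EE e^{iY}|\le1-\delta/4$.
\end{lemma}

\begin{proof}
For a set $J$ of variables, let $w$ be the sum of the squared coefficients of the monomials meeting $J$. Adding variables one at a time, we find $J$ with $\delta\le w\le2\delta$. Obtain $Y'$ from $Y$ by resampling the variables in $J$. Then $\EE(Y-Y')^2=2w$, so Cauchy--Schwarz and~\eqref{eq:hyper} give
\[
|\EE e^{iY}|^2\le\EE\cos(Y-Y')\le1-w+9^Dw^2/6\le1-\delta/2.\qedhere
\]
\end{proof}

Finally, Carlen, Lieb and Loss~\cite{CLL} proved that the permanent of an $m\times m$ matrix has modulus at most $m!\,m^{-m/2}$ times the product of the Euclidean norms of its rows. Padding with rows of ones, we deduce that for a uniformly random injection $\tau\colon U\to U'$ and any $\beta\colon U\times U'\to[0,\infty)$,
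\begin{equation}\label{eq:CLL}
\EE\prod_{a\in U}\beta(a,\tau(a))\le\prod_{a\in U}\Big(\frac1{|U'|}\sum_{a'\in U'}\beta(a,a')^2\Big)^{1/2}.
\end{equation}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:sparse}, assuming Lemma~\ref{lem:clt}}]
Let $t\ne0$ and put
\[
k=\min\big\{\lfloor d/2\rfloor,\ \max\{1,\lfloor1/(10|t|)\rfloor\}\big\},
\]
so that $|t|k\ge c\min\{|t|d,1\}$. Independently of $G$ and of each other, place the vertices in parts $U,U_1,U_2,W_1,W_2$, with probability $1/9$ for $U$ and $2/9$ for each other part. If $|U|\le\min\{|U_1|,|U_2|\}$, choose independent uniformly random injections $a\mapsto a_1$ from $U$ to $U_1$ and $a\mapsto a_2$ from $U$ to $U_2$. Otherwise we shall use the trivial bound $1$. Let each vertex of $U\cup U_1\cup U_2$ list its neighbours in a uniformly random order. Given the partition and the injections, the graph together with its lists is uniformly distributed.

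Let $a\in U$, $q\in\{1,2\}$ and $(q-1)k<j\le qk$. Let $x$ and $x'$ be the $j$-th neighbours of $a$ and $a_q$. We call $(a,j)$ an \emph{active switch of colour $q$} if both $x$ and $x'$ lie in $(N(a)\bigtriangleup N(a_q))\cap W_q$. To \emph{flip} it, replace the edges $ax,a_qx'$ by $ax',a_qx$, and exchange the two entries of the lists. Flips preserve all degrees and all the sets $(N(a)\bigtriangleup N(a_q))\cap W_q$. Each element of such a set occurs just once in the two lists concerned. Thus flips are commuting involutions that preserve the set of active switches. Conditionally on the orbit, the states of the active switches are independent and uniform in $\{0,1\}$.

The edges of a switch of colour $q$ run between $U\cup U_q$ and $W_q$. So a triangle using both colours has one vertex in each of $U,W_1,W_2$, and its third edge is constant on the orbit. Take active switches $(a,j)$ and $(a,l)$ of colours $1$ and $2$, with vertices $x,x'\in W_1$ and $y,y'\in W_2$. Up to sign, the product of their states has coefficient
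\[
b^a_{jl}=A_{xy}-A_{x'y}-A_{xy'}+A_{x'y'}
\]
in $X$, and no other monomial involves both colours. The decoupled variable of Lemma~\ref{lem:decoupling} is therefore a sum of independent variables $Y_a$, $a\in U$. Here $Y_a$ is distributed as $\sum_{j,l}b^a_{jl}z_jz_l$, where the $z_j$ are independent and equal $-1,0,1$ with probabilities $1/4,1/2,1/4$.

Let $L_a$ count the pairs $(j,l)$ with $|b^a_{jl}|=1$. We claim that $0\le\EE e^{itY_a}\le1-t^2L_a/20$. If $k=1$, this follows from $1-\cos t\ge2t^2/\pi^2$. If $k>1$, then $L_a/4\le\EE Y_a^2\le k^2\le1/(100t^2)$, and the claim follows from~\eqref{eq:hyper} and $1-u^2/2\le\cos u\le1-u^2/2+u^4/24$. On each orbit, the characteristic function of $X$ thus has modulus at most $\prod_a(1-t^2L_a/80)$.

We now average this bound, keeping $G$ and the partition fixed. Given the injections, the $L_a$ are independent, as they depend on different lists. Applying~\eqref{eq:CLL} to each injection in turn, we get
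\begin{equation}\label{eq:product}
\EE\prod_{a\in U}\Big(1-\frac{t^2L_a}{80}\Big)\le\prod_{a\in U}\Big(1-\frac{t^2\,\EE L_a}{80}\Big)^{1/2}\le\exp\Big(-\frac{t^2}{160}\sum_{a\in U}\EE L_a\Big).
\end{equation}

Call the partition \emph{typical} if $|U|\le n/5\le|U_q|$ and $e(U_q,W_q)\ge dn/25$ for $q=1,2$, and at least $X/50$ triangles have a vertex in each of $U,W_1,W_2$. A vertex lies in at most $d^2/2$ triangles, so the squares of these numbers sum to at most $3Xd^2/2$. By the bounded differences inequality, given $G$, the partition is typical except with probability at most $Ce^{-cn}+e^{-cX/d^2}$.

Fix a typical partition and a triangle $(a,x,y)\in U\times W_1\times W_2$. With probability at least $k^2/d^2$, the positions $j$ and $l$ of $x$ and $y$ in the list of $a$ satisfy $j\le k<l\le2k$. Given such positions, let $x'$ be the $j$-th neighbour of $a_1$ and $y'$ the $l$-th neighbour of $a_2$. These two vertices are independent, and with probability at least $1/625$ we have $x'\in W_1$ and $y'\in W_2$. Each of $a_1,a_2,x',y'$ equals any given vertex with probability at most $5/n$. Hence each of the seven pairs
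\[
a_1x,\quad ax',\quad a_2y,\quad ay',\quad x'y,\quad xy',\quad x'y'
\]
is an edge with probability at most $5d/n=o(1)$. If $x'\in W_1$, $y'\in W_2$ and none of these pairs is an edge, then both switches are active and $b^a_{jl}=1$. Different triangles give different triples $(a,j,l)$, so $\sum_a\EE L_a\ge cXk^2/d^2$. By~\eqref{eq:product},
\[
\big|\EE e^{itX}\big|\le\EE\Big[e^{-ct^2X}+2e^{-cX/d^2}\Big]+Ce^{-cn}.
\]
Lemma~\ref{lem:clt} and Chebyshev's inequality give $\PP(X<d^3/12)=O(d^{-3})$, and the result follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:dense}}\label{sec:dense}

In this section $X=X_H$ and $\varphi(t)=\EE e^{itX}$. Our colourings are modelled on \emph{templates}. A template is a core $F$ on $f$ vertices, together with a number $h$, of one of two kinds.
\begin{enumerate}
\item $F$ is an induced subgraph of $H$, and $h=f$.
\item $F=C_f$, where $H$ contains no $C_f$ but has an induced path on $f+1$ vertices, and $h=f+1$.
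\end{enumerate}
The \emph{window} of a template is the interval $(h-f/2,\,h)$. The template will handle the frequencies $|t|=n^{\theta-v}$ with $\theta$ in its window.

\begin{lemma}\label{lem:windows}
If $H$ is not exceptional, then every $\theta\in(g/2,v)$ lies in a window.
\end{lemma}

\begin{proof}
Suppose that $\theta$ lies in no window of the first kind. The vertex set of a core in $H$ induces a core, so no core in $H$ has its number of vertices in $(\theta,2\theta)$. Let $\ell$ be the girth of $H$.

\textbf{Case 1.} $\ell>\theta$. Then $\ell\ge2\theta>g$, so $\ell\ge6$ and $\theta>5/2$. Put $f=\max\{3,\lfloor\theta\rfloor\}$. As $f+2\le\ell$, a shortest cycle contains an induced path on $f+1$ vertices. Thus $C_f$ is a template of the second kind, and $f/2+1<\theta<f+1$.

\textbf{Case 2.} $\ell\le\theta$. If $\theta=3$, then $H$ is exceptional, so $\theta>3$. Put $f=\lfloor\theta\rfloor+1$. Then $H$ has no $C_f$, and $f/2+1<\theta<f+1$. It remains to find an induced path on $f+1$ vertices.

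Let $J$ be a largest induced core of $H$ with at most $\theta$ vertices, and let $z_0z_1$ be an edge with $z_0\in V(J)$ and $z_1\notin V(J)$. Continue it to a path $z_0z_1\dots z_m$ outside $J$, stopping as soon as $z_m$ has a neighbour other than $z_{m-1}$ in $V(J)\cup\{z_1,\dots,z_{m-1}\}$. This is possible as $H$ has minimum degree at least two. The set $V(J)\cup\{z_1,\dots,z_m\}$ induces a core larger than $J$, so it has at least $2\theta$ vertices. Hence $m\ge\theta\ge f-1$.

If $J$ has an induced path $z_{-2}z_{-1}z_0$, then $z_{-2}z_{-1}z_0\dots z_{m-1}$ is an induced path on $m+2\ge f+1$ vertices. Otherwise $z_0$ is adjacent to all other vertices of $J$. Then $z_0,\dots,z_m$ lie in a core on at most $m+3$ vertices: close a cycle if $z_m$ has a neighbour in $J$, and add a triangle of $J$ through $z_0$ if it does not. Therefore $m+3\ge2\theta>\theta+3$, which gives $m\ge f$. For any neighbour $z_{-1}$ of $z_0$ in $J$, the path $z_{-1}z_0\dots z_{m-1}$ is induced and long enough.
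\end{proof}

The next lemma contains the estimates that a template provides.

\begin{lemma}\label{lem:template}
Let $\lambda n\le d\le(1-\lambda)n$.
\begin{enumerate}
\item[$(i)$] If $n^{-1/10}\le|t|\le\pi$, then $|\varphi(t)|\le Cn^{-v}$.
\item[$(ii)$] Fix a template $F$ and $\eps>0$, and suppose that $N=\lceil(|t|n^{v-h})^{-2/f}\rceil$ lies in $[n^\eps,n]$. If $F$ is of the second kind, suppose also that either $N\le n^{1-\eps}$, or $f=3$ and $H$ has girth at least $6$. Then $|\varphi(t)|\le Ce^{-cn/N}+Cn^{-v}$.
\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:dense}, assuming Lemma~\ref{lem:template}}]
Write $|t|=n^{\theta-v}$. The bound is trivial for $\theta\le g/2$, and part $(i)$ covers $\theta\ge v-1/10$. For $g/2\le\theta\le g/2+1$, we apply $(ii)$ with a shortest cycle of $H$ if the girth is at most $5$, and with $C_3$ otherwise. In both cases $h-f/2=g/2$ and $3\le f\le5$, so $n^{1/3}\le N\le n$ and $n/N\ge\frac12(|t|n^{v-g/2})^{2/5}$. Finally, by Lemma~\ref{lem:windows} and compactness, there is $\eps>0$ such that every $\theta\in[g/2+1,v-1/10]$ has a template with $n^\eps\le N\le n^{1-\eps}$. For these $\theta$, part $(ii)$ gives $|\varphi(t)|\le Cn^{-v}$.
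\end{proof}

Before proving Lemma~\ref{lem:template}, we record the pseudorandomness that we need. Call $G$ \emph{uniform} if $|\sum_{x\in P,y\in Q}A_{xy}-p|P||Q||\le n^{5/3}$ for all $P,Q\subseteq[n]$. By Hoeffding's inequality, the binomial graph $G(n,p)$ fails this with probability at most $\exp(-cn^{4/3})$. By the enumeration formula of McKay and Wormald~\cite{MW}, it is $d$-regular with probability $\exp(-O(n\log n))$. Hence $G_{n,d}$ is uniform with probability at least $1-e^{-n}$.

For $I\subseteq V(H)$ and $x\colon I\to[n]$, let $\ext_I(x)$ count the maps $V(H)\to[n]$ that extend $x$ and send every edge of $H$ not contained in $I$ to an edge of $G$. Put
\[
\err_I(x)=n^{|I|-v}\ext_I(x)-p^{e(H)-e(H[I])}.
\]
By the counting lemma~\cite[Chapter~10]{Lov}, a fixed simple graph $J$ has homomorphism density $p^{e(J)}+O(n^{-1/3})$ in a uniform graph. Apply this to $H-E(H[I])$ and to two copies of it glued along $I$. For uniform $G$ we obtain
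\begin{equation}\label{eq:ext}
\sum_{x\colon I\to[n]}\err_I(x)^2=O\big(n^{|I|-1/3}\big).
\end{equation}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:template}}]
Let $F$ be a template with $r$ edges. The \emph{gadget} of $F$ has a \emph{principal} vertex $u$ for each $u\in V(F)$, and an \emph{auxiliary} vertex $u_e$ for each edge $e$ of $F$ containing $u$. We say that $u$ and all the $u_e$ have \emph{type} $u$. For $e=uw$, the \emph{square} of $e$ is the $4$-cycle with \emph{positive} pairs $uw,u_ew_e$ and \emph{negative} pairs $uw_e,u_ew$.

A \emph{block} has $N$ vertices $(z,1),\dots,(z,N)$ for each gadget vertex $z$. For each edge $e=uw$ of $F$ and all $i,j\in[N]$, it has a square of \emph{colour} $e$ on the vertices $(u,i),(u_e,i),(w,j),(w_e,j)$, with positive and negative pairs as in the gadget. These squares are pairwise edge-disjoint. Each $\mathbf i\in[N]^{V(F)}$ determines a copy of the gadget in the block, in which the vertices of type $u$ have index $i_u$. Let $B_{\mathbf i}$ be its vertex set and $S_{\mathbf i}$ its set of $r$ squares. No other square has a pair inside $B_{\mathbf i}$.

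Place $K$ vertex-disjoint blocks in $[n]$, uniformly at random and independently of $G$, and let $V^*$ be the set of vertices used. We shall always have $|V^*|=KN(f+2r)\le\eta n$, where $\eta\in(0,1/2)$ is a small constant depending on $H$ and $\lambda$.

A square is \emph{active} if the pairs of it present in $G$ are exactly the positive ones or exactly the negative ones. Its sign is $+1$ or $-1$ accordingly. Let $\cF$ record the placement, the set of active squares, and the graph outside the active squares. Changing a sign preserves all degrees, so given $\cF$ the signs $s_Q$ of the active squares $Q$ are independent and uniform. We expand
\[
X=\sum_S\widehat X(S)\prod_{Q\in S}s_Q,
\]
where $S$ runs over sets of at most $e(H)$ active squares and the coefficients depend only on $\cF$.

A set of squares is \emph{colourful} if it has all $r$ colours. A graph is colourful if it has no isolated vertices, all its edges lie in squares, and all colours appear on it. The following claim plays the role of the almost Gallai property.

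\begin{claim}\label{cl:colourful}
Let $T$ be a colourful graph isomorphic to a subgraph of $H$. Then $v(T)\ge h$. If $v(T)=h$, then $T$ lies in one block and has one edge of each colour. In that case $T$ is a copy of $F$ on principal vertices if $F$ is of the first kind. If $F$ is of the second kind, then $T$ is a path whose ends have the same type and whose inner vertices are principal.
\end{claim}

\begin{proof}
Every type occurs in $T$. If a type occurs only once, its vertex meets at least two colours and so is principal. Hence $v(T)\ge f$, with equality only for a copy of $F$ on principal vertices.

For the second kind equality is impossible. If $v(T)=f+1$, one type $u$ occurs twice and the other vertices form a copy of the path $F-u$. Each vertex of type $u$ is adjacent to exactly one end of this path, since $H$ has no $C_f$. They are adjacent to different ends, since both colours at $u$ appear. For both kinds $T$ is connected, so it lies in one block.
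\end{proof}

Call a copy $B_{\mathbf i}$ of the gadget \emph{clean} if the edges of $G$ inside it are exactly its positive pairs, and $|\err_I(x)|\le\eta$ for all $I\subseteq V(H)$ and all injections $x\colon I\to B_{\mathbf i}$. All squares of a clean copy are active.

\begin{claim}\label{cl:coefficient}
If $\eta$ is small enough and $B_{\mathbf i}$ is clean, then $|\widehat X(S_{\mathbf i})|\ge cn^{v-h}$.
\end{claim}

\begin{proof}
The indicator of a copy of $H$ in $K_n$ contributes at most $1$ in modulus to $\widehat X(S_{\mathbf i})$. It contributes nothing unless the copy uses a pair from each square of $S_{\mathbf i}$. By Claim~\ref{cl:colourful}, such a copy has at least $h$ vertices in $B_{\mathbf i}$. So only $O(\eta n^{v-h})$ of these copies have more than $h$ vertices in $V^*$.

For each remaining copy, let $T$ be its part inside $V^*$. As $B_{\mathbf i}$ is clean, the indicator vanishes unless all edges of $T$ lie in squares, and then $T$ is as in Claim~\ref{cl:colourful}. If all other edges of the copy are in $G$, it contributes $2^{-r}$ times the product of the signs of the pairs of $T$. Otherwise it contributes nothing. For a given $T$, the number of contributing copies is $(\alpha+O(\eta))n^{v-h}$, where $\alpha$ equals $p^{e(H)-r}/\aut(H)$ times the number of embeddings of $T$ in $H$ as an induced subgraph. By the definition of a template, $\alpha\ge c$.

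For the first kind there is one $T$, and all its pairs are positive. For the second kind, let $u$ have incident edges $e,e'$ in $F$. There are three paths $T$ with ends of type $u$. Their ends are $\{u,u_e\}$, $\{u,u_{e'}\}$ and $\{u_e,u_{e'}\}$, and their signs are $-1$, $-1$ and $+1$. Thus $2^rn^{h-v}\widehat X(S_{\mathbf i})$ equals $\alpha+O(\eta)$ or $-f\alpha+O(\eta)$, according to the kind.
\end{proof}

Fix $\eta$ as in this claim. Given a uniform $G$, place the blocks one at a time. At each step at least $n/2$ vertices are unused, and each $B_{\mathbf i}$ in the new block is a uniformly random tuple of distinct unused vertices. By the counting lemma and~\eqref{eq:ext}, it is clean with probability at least $2c_0$, for a constant $c_0>0$. Call a block \emph{good} if at least $c_0N^f$ of its gadget copies are clean. Each block is good with conditional probability at least $c_0$, so Chernoff's inequality gives
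\begin{equation}\label{eq:good}
\PP(\text{fewer than }c_0K/2\text{ blocks are good})\le e^{-cK}+e^{-n}.
\end{equation}

Now condition on $\cF$ and apply Lemma~\ref{lem:decoupling} to the $r$ colour classes of signs. Writing $S_e$ for the squares of colour $e$ in $S$, we obtain the decoupled variable
\[
Y=\sum_{S\text{ colourful}}\widehat X(S)\prod_{e\in E(F)}\Big(\prod_{Q\in S_e}s^0_Q-\prod_{Q\in S_e}s^1_Q\Big)=Y_1+\dots+Y_K+Z.
\]
Here $Y_k$ collects the sets $S$ inside the $k$-th block, and $Z$ collects those meeting at least two blocks. The $Y_k$ are independent. Each $S$ gives $2^r$ distinct monomials, and different sets $S$ give different monomials.

\textbf{The highest frequencies.} For $(i)$, take $F=H$, $N=1$ and $K=\lfloor\sqrt n\rfloor$. By Claim~\ref{cl:colourful}, the only copies of $H$ using all colours are the $K$ disjoint principal ones. Thus $Z=0$. In a good block, $Y_k=\prod_Q(s_Q^0-s_Q^1)/2$, and so $\EE e^{itY_k}=1-2^{-r}(1-\cos t)$. Together with~\eqref{eq:good}, this yields $|\varphi(t)|\le C\exp(-ct^2\sqrt n)$, which proves $(i)$.

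\textbf{The other frequencies.} For $(ii)$, take $N$ as in the statement, so that
\begin{equation}\label{eq:scale}
t^2N^fn^{2(v-h)}=\Theta(1),
\end{equation}
and put $K=\lfloor\min\{\eta n/(N(f+2r)),\,(\log n)^2\}\rfloor$. We may assume $K\ge1$, as the bound is trivial otherwise.

A \emph{transversal} of $S$ is a graph formed by one pair from each square of $S$. It determines $S$, and $S$ has $O(1)$ transversals. A transversal $T$ lies in $O(n^{v-v(T)})$ copies of $H$ in $K_n$. So for any family $\cS$ of sets $S$,
\begin{equation}\label{eq:weight}
\sum_{S\in\cS}\widehat X(S)^2\le C\sum_Tn^{2(v-v(T))},
\end{equation}
where $T$ runs over the transversals of members of $\cS$ that are isomorphic to subgraphs of $H$.

In one block there are $O(N^{j-2})$ graphs on $j$ vertices that use a pair of a given square. By Claim~\ref{cl:colourful}, \eqref{eq:scale} and~\eqref{eq:weight}, all influences of $tY_k$ are therefore
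\[
O\big(t^2N^{h-2}n^{2(v-h)}\big)=O(1/N)=o(1).
\]
If the block is good, Claim~\ref{cl:coefficient} and~\eqref{eq:scale} give $\Var(tY_k)\ge c$. By Lemma~\ref{lem:block}, there is a constant $c_1\in(0,1)$ such that
\begin{equation}\label{eq:oneblock}
\big|\EE[e^{itY_k}\mid\cF]\big|\le1-c_1\qquad\text{for every good block.}
\end{equation}

\begin{claim}\label{cl:cross}
There is a constant $\delta>0$ such that $t^2\,\EE[Z^2\mid\cF]\le n^{-\delta}$ with probability at least $1-e^{-n/2}$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:colourful}, the transversals relevant to $Z$ have at least $h+1$ vertices. There are $O((KN)^j)$ graphs on $j$ vertices of $V^*$, so~\eqref{eq:scale} and~\eqref{eq:weight} give
\[
t^2\,\EE[Z^2\mid\cF]=O\big(K^{h+1}N^{h+1-f}n^{-2}\big).
\]
This suffices for the first kind, and for the second kind when $N\le\max\{n^{1-\eps},n^{9/10}\}$.

We are left with the case where $F=C_3$, $H$ has girth at least $6$, and $N>n^{9/10}$. Let $\cS$ be the family of sets $S$ contributing to $Z$ that have a five-vertex transversal isomorphic to a subgraph of $H$. By~\eqref{eq:weight}, all other sets contribute $O(n^{2v-6})$ to $\EE[Z^2\mid\cF]$. Such a transversal consists of a two-edge path in one block and an edge in another. So each $S\in\cS$ has the form $\{Q_1,Q_2,Q_3\}$, where $Q_1$ and $Q_2$ share exactly one vertex and $Q_3$ lies in a different block. In particular, $|\cS|=O(n^5)$.

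Fix $S\in\cS$, and let $B$ be the set of vertices of its squares. Let $\partial_SX$ be the coefficient of $s_{Q_1}s_{Q_2}s_{Q_3}$ in $X$ when all other signs keep their values in $G$. Then $\widehat X(S)=\EE[\partial_SX\mid\cF]$. Only embeddings of $H$ using a pair from each $Q_i$ contribute to $\partial_SX$, and these have at least five vertices in $B$. Only $O(n^{v-6})$ of them have more. We group the others by the set $I$ of the five vertices sent to $B$ and by the restriction $x\colon I\to B$. This gives
\[
\aut(H)\,\partial_SX=\sum_{I,x}\omega(I,x)\ext_I(x)+O(n^{v-6}),\qquad\omega(I,x)=\partial_S\prod_{uw\in E(H[I])}A_{x(u)x(w)}.
\]

For each pair $(I,x)$ in this sum, an edge $yz$ of $H[I]$ is sent to a pair of $Q_3$, and the other three vertices of $I$ span a path. Since $H[I]$ has no cycle, one of $y,z$ has degree one in $H[I]$. Choose it by a fixed rule, and move its image to the opposite corner of $Q_3$. This is an involution on the maps $x$ which reverses the sign of $\omega(I,x)$. Hence $\sum_x\omega(I,x)=0$ for every $I$, and we may replace $\ext_I(x)$ by $n^{v-5}\err_I(x)$.

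Each $(I,x)$ occurs for $O(1)$ sets $S$, as the squares are edge-disjoint. By~\eqref{eq:ext}, for uniform $G$ we have $\sum_{S\in\cS}(\partial_SX)^2=O(n^{2v-5-1/3})$. For any $G$ this sum is $n^{O(1)}$. By Markov's inequality, with probability at least $1-e^{-n/2}$ we have $\PP(G\text{ is not uniform}\mid\cF)\le e^{-n/2}$. In that case, Jensen's inequality and~\eqref{eq:scale} give
\[
t^2\,\EE[Z^2\mid\cF]=O\big(t^2n^{2v-5-1/3}\big)=O\big((n/N)^3n^{-1/3}\big)=O(n^{-1/30}).\qedhere
\]
\end{proof}

We remove $Z$ by a Taylor expansion, a device also used in~\cite{Ber}. Fix an outcome of $\cF$ for which the bound in Claim~\ref{cl:cross} holds and at least $c_0K/2$ blocks satisfy the inequality in~\eqref{eq:oneblock}. Norms and expectations are now conditional on this outcome. For a fixed integer $q\ge2$, Taylor's theorem and~\eqref{eq:hyper} give
\[
\big|\EE e^{itY}\big|\le\sum_{j<q}\Big|\EE\big[(tZ)^je^{it(Y_1+\dots+Y_K)}\big]\Big|+O(n^{-\delta q/2}).
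\]
Split $Z$ according to the set of blocks met by $S$. There are at most $K^{e(H)}$ parts. Each depends on at most $e(H)$ blocks and has $L^2$ norm at most $\|Z\|_2$. By H\"older's inequality and~\eqref{eq:hyper}, a product of $j$ parts has $L^1$ norm $O(\|Z\|_2^j)$. It is independent of all but $je(H)$ blocks, so the $j$-th summand above is at most
\[
C\big(K^{e(H)}|t|\,\|Z\|_2\big)^j(1-c_1)^{c_0K/2-je(H)}\le Ce^{-cK}.
\]
Here we used $K\le(\log n)^2$. Choose $q$ with $\delta q/2\ge2^rv$. Lemma~\ref{lem:decoupling} then bounds the conditional characteristic function of $X$ by $Ce^{-cK}+Cn^{-v}$. By~\eqref{eq:good} and Claim~\ref{cl:cross}, the other outcomes of $\cF$ have total probability at most $e^{-cK}+2e^{-n/2}$. Part $(ii)$ now follows from the choice of $K$.
\end{proof}

\section{Proof of Lemma~\ref{lem:clt}}\label{sec:clt}

In this section $d\to\infty$, $d=o(n)$, $X=X_{K_3}$ and $\sigma^2=\Var X$. We use Stein's method together with the shuffling of two neighbourhoods, a known resampling operation used for instance by Cook~\cite{Cook}.

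For distinct vertices $a,b$, let $c_{ab}$ be their codegree and let $D_{ab}=(N(a)\bigtriangleup N(b))\setminus\{a,b\}$. Put $k_{ab}=|D_{ab}|=2(d-c_{ab}-A_{ab})$ and $m_{ab}=e(G[D_{ab}])$. For $x\in D_{ab}$, set $s_x=A_{ax}-A_{bx}$. Let $\cF_{ab}$ record $D_{ab}$ and all of $G$ except the edges between $\{a,b\}$ and $D_{ab}$. Given $\cF_{ab}$, the vector $s$ is uniform among the $\pm1$ vectors on $D_{ab}$ with sum zero. We drop the subscripts when the pair is clear.

\begin{lemma}\label{lem:basic}
Let $P$ be the number of two-edge paths in $G[D_{ab}]$.
\begin{enumerate}
\item[$(i)$] Given $N(a)$ and $N(b)$, the expectations of $m$, $m^2$ and $P$ are $O(k^2p)$, $O(k^2p+k^4p^2)$ and $O(k^3p^2)$, respectively.
\item[$(ii)$] We have $\EE(c_{ab}-dp)^2=O(dp)$ and $\EE[A_{ab}(c_{ab}-dp)^4]=O(d^3p^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, it suffices to show that a bounded set $E_0$ of pairs avoiding $a$ and $b$ is present with conditional probability $O(p^{|E_0|})$. This is a standard switching argument. Fix $xy\in E_0$. A graph containing $E_0$ has $nd-O(d^2)$ ordered edges $zw\notin E_0$ with $z,w\notin\{a,b\}\cup N(x)\cup N(y)$. Replacing $xy,zw$ by $xz,yw$ preserves $N(a)$, $N(b)$ and the edges of $E_0\setminus\{xy\}$, and each resulting graph arises at most $d^2$ times. The bound follows by induction on $|E_0|$.

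For $(ii)$, condition on $A_{ab}$ and put $d'=d-A_{ab}$. We claim that for $1\le j\le d'$,
\begin{equation}\label{eq:ratio}
j\,(n-2-2d'+j)\,\PP(c_{ab}=j)\le(d'-j+1)^2\,\PP(c_{ab}=j-1).
\end{equation}
For distinct $x,y\notin\{a,b\}$, consider the event that $a,b\in D_{xy}$ and that $a,b$ have exactly $j-1$ common neighbours outside $\{x,y\}$. It is determined by $\cF_{xy}$, and so is $A_{ab}$. The left side of~\eqref{eq:ratio} is the sum over $(x,y)$ of the probability that this event holds with $ax,bx\in E(G)$. The right side is the same sum with $ax,by\in E(G)$. In a uniform $\pm1$ vector with sum zero, two given entries are at least as likely to be $(1,-1)$ as $(1,1)$. This proves~\eqref{eq:ratio}.

Equality in~\eqref{eq:ratio} holds for the size $c^*$ of the intersection of two independent random $d'$-subsets of an $(n-2)$-set. So $\PP(c_{ab}=j)/\PP(c^*=j)$ is non-increasing in $j$, and we can couple the variables so that $c_{ab}\le c^*\le d$. Given either value of $A_{ab}$, the variable $c^*$ has mean $dp+O(p)$ and variance $O(dp)$. Unconditionally, $\EE c_{ab}=(d-1)p$. Hence $\EE(c^*-c_{ab})^2\le d\,\EE(c^*-c_{ab})=O(dp)$, which gives the first estimate. The second follows from
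\[
A_{ab}(c_{ab}-dp)^4\le(dp)^2(c_{ab}-dp)^2+d^2A_{ab}(c^*-dp)^2.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:clt}}]
For an edge $xy$ avoiding $a$ and $b$, we have
\[
A_{ax}A_{ay}+A_{bx}A_{by}=\tfrac12(A_{ax}+A_{bx})(A_{ay}+A_{by})+\tfrac12(A_{ax}-A_{bx})(A_{ay}-A_{by}).
\]
So $X$ differs from $S_{ab}=\frac12\sum_{xy\in E(G[D_{ab}])}s_xs_y$ by a function of $\cF_{ab}$. As $\EE[s_xs_y\mid\cF_{ab}]=-1/(k-1)$,
\[
Q_{ab}:=X-\EE[X\mid\cF_{ab}]=S_{ab}+\frac{m_{ab}}{2(k_{ab}-1)}.
\]
All sums over $a,b$ below run over ordered pairs of distinct vertices. An edge $xy$ contributes $(n-2)c_{xy}-(d-1)^2$ to $\sum_{a,b}S_{ab}$. Therefore
\begin{equation}\label{eq:identity}
\sum_{a,b}Q_{ab}=3(n-2)X-\frac{nd(d-1)^2}2+R,\qquad\text{where}\quad R=\sum_{a,b}\frac{m_{ab}}{2(k_{ab}-1)}.
\end{equation}
By Lemma~\ref{lem:basic}$(i)$, $\EE R=O(nd^2)$. Taking expectations gives $\EE X=(1+o(1))d^3/6$. Counting the pairs $(a,b)$ for which a given edge lies in $D_{ab}$, we also find that
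\begin{equation}\label{eq:sum-m}
\sum_{a,b}m_{ab}=2\sum_{xy\in E(G)}\Big(c_{xy}(n-2d+c_{xy})+(d-1-c_{xy})^2\Big).
\end{equation}

\textbf{The remainder.} We show that
\begin{equation}\label{eq:remainder}
\|R-\EE R\|_2=o\big(n\sigma+nd^{3/2}\big).
\end{equation}
Put $\kappa=\EE k-1=(2+o(1))d$, so that
\[
2R=\frac1\kappa\sum_{a,b}m_{ab}-\frac1\kappa\sum_{a,b}\frac{m_{ab}\,(k_{ab}-\EE k)}{k_{ab}-1}.
\]
By Lemma~\ref{lem:basic}, we have $\Var k=O(dp)$, and $(m/(k-1))^2$ has expectation $O(p+d^2p^2)$ given $N(a)$ and $N(b)$. The second term therefore has $L^2$ norm
\[
O\Big(n^2d^{-1}(\sqrt p+dp)\sqrt{dp}\Big)=O\big(nd^{3/2}(d^{-1}+\sqrt p)\big)=o(nd^{3/2}).
\]
Since $\sum_{xy\in E(G)}c_{xy}=3X$, we can write~\eqref{eq:sum-m} as $4\Sigma+\alpha X+\beta$, where $\Sigma=\sum_{xy\in E(G)}(c_{xy}-dp)^2$, the numbers $\alpha,\beta$ are deterministic, and $\alpha=O(n)$. By Cauchy--Schwarz and Lemma~\ref{lem:basic}$(ii)$, $\EE\Sigma^2=O(nd\cdot n^2d^3p^2)=O(nd^6)$. So the first term has standard deviation $O(\sqrt n\,d^2+n\sigma/d)$, and~\eqref{eq:remainder} follows.

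\textbf{The variance.} Let $V_{ab}=\EE[Q_{ab}^2\mid\cF_{ab}]$. Given $\cF_{ab}$, a product of two distinct entries of $s$ has mean $-1/(k-1)$, and a product of four has mean $3/((k-1)(k-3))$. Hence
\[
4V_{ab}=m+O\big((m+P)/k+m^2/k^2\big),
\]
where both sides are zero if $k=0$. By Lemma~\ref{lem:basic}$(i)$, the error term has $L^1$ norm $O(dp+d^2p^2)=o(d^3/n)$. As $c_{xy}\le d=o(n)$, the sum in~\eqref{eq:sum-m} equals $(6+o(1))nX+(1+o(1))nd^3$. Thus
\begin{equation}\label{eq:sum-V}
\Big\|\sum_{a,b}V_{ab}-\tfrac32nX-\tfrac14nd^3\Big\|_1=o(nd^3).
\end{equation}
Take the covariance of~\eqref{eq:identity} with $X$. Since $\EE[Q_{ab}X]=\EE V_{ab}$, we obtain from~\eqref{eq:remainder} and~\eqref{eq:sum-V} that
\[
3(n-2)\sigma^2=\big(\tfrac12+o(1)\big)nd^3+o\big(n\sigma^2+n\sigma d^{3/2}\big).
\]
So $\sigma^2=(1+o(1))d^3/6$. In particular $X/d^3\to1/6$ in $L^1$, and~\eqref{eq:sum-V} shows that
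\[
\Lambda:=\frac1{3(n-2)\sigma^2}\sum_{a,b}V_{ab}\longrightarrow1\qquad\text{in }L^1 .
\]

\textbf{Normality.} Given $\cF_{ab}$ with $k>0$, we can generate $s$ by choosing a uniformly random perfect matching of $D_{ab}$ and then giving the two ends of each pair opposite signs, independently for different pairs. Let $M$ count the pairs of the matching that are edges of $G$. Given the matching, $2S_{ab}+M$ is a multilinear quadratic form in independent signs whose squared coefficients sum to at most $4m$. Moreover, $\EE[M^4\mid\cF_{ab}]=O(m/k+m^4/k^4)=O(m^2)$. By~\eqref{eq:hyper}, $\EE[Q_{ab}^4\mid\cF_{ab}]=O(m^2)$. Lemma~\ref{lem:basic}$(i)$ now gives
\begin{equation}\label{eq:third}
\EE|Q_{ab}|^3=O\big(\EE m^{3/2}\big)=O\big(d^2p+(d^2p)^{3/2}\big)=o(\sigma^3/n).
\end{equation}

Let $W=(X-\EE X)/\sigma$, and let $\psi$ be a bounded function with two bounded derivatives. The variable $W_{ab}=W-Q_{ab}/\sigma$ is determined by $\cF_{ab}$. Expanding $\psi$ around it, and using $\EE[V_{ab}|Q_{ab}|]\le\EE|Q_{ab}|^3$, we get
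\begin{align*}
\EE[Q_{ab}\psi(W)]&=\sigma^{-1}\,\EE[V_{ab}\psi'(W_{ab})]+O\big(\sigma^{-2}\,\EE|Q_{ab}|^3\big)\\
&=\sigma^{-1}\,\EE[V_{ab}\psi'(W)]+O\big(\sigma^{-2}\,\EE|Q_{ab}|^3\big).
\end{align*}
Sum this over $a,b$ and divide by $3(n-2)\sigma$. By~\eqref{eq:identity}, \eqref{eq:remainder} and~\eqref{eq:third},
\[
\EE[W\psi(W)]=\EE[\Lambda\psi'(W)]+o(1)=\EE\psi'(W)+o(1).
\]
Since $\EE W^2=1$, the variables $W$ are tight and uniformly integrable. Taking $\psi(w)=e^{iuw}$ shows that the characteristic function $\phi$ of any subsequential limit satisfies $\phi'(u)=-u\phi(u)$. The limit is therefore standard normal.
\end{proof}

\end{document}
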